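# Thompson sampling in high dimension: optimal regret without information gain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Bayesian regret of Gaussian process bandits whose sample paths fall away quadratically from their maximum with high probability. Up to constants independent of the dimension $d$, the optimal regret is $\min\{T\sqrt d,\,d\sqrt T\}$, and unmodified Thompson sampling attains it. This covers the squared exponential, Matérn ($\nu>2$) and rational quadratic kernels on the sphere, for horizons up to $e^{cd}$, whenever the lengthscale exceeds an explicit threshold. For the same kernels, the maximum effective dimension, the maximum information gain and the regret of GP-UCB all grow linearly over every polynomial horizon.

## 1 Introduction

Let $f$ be a Gaussian process with kernel $k$ on a $d$-dimensional domain $\mathcal X$. In round $t$, a policy chooses $x_t\in\mathcal X$ using the history $\mathcal F_{t-1}$ and observes $Y_t=f(x_t)+\zeta_t$, where the $\zeta_t$ are independent $N(0,\rho)$ variables and $\rho>0$. Its Bayesian regret is
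$$R_T:=\mathbb E\sum_{t=1}^T\big(\max f-f(x_t)\big).$$
Thompson sampling takes $x_t$ to be a maximiser of an independent draw from the posterior.

Regret is usually bounded through the maximum information gain, a close relative of the maximum effective dimension. With $\mathbf K$ the Gram matrix of $x_1,\dots,x_T$, these are
$$\Gamma_T:=\sup_{x_1,\dots,x_T}\log\det(I+\rho^{-1}\mathbf K),\qquad D_T:=\sup_{x_1,\dots,x_T}\operatorname{tr}\big(\mathbf K(\mathbf K+\rho I)^{-1}\big).$$
Janz, Akhavan and Tsybakov (2026) found their exact orders for fixed $d$. Both suffer from the curse of dimensionality, and the resulting regret bounds say nothing when $T$ is polynomial in $d$. Yet standard Bayesian optimisation performs well in high dimension once the lengthscale is comparable to the diameter of the domain (Hvarfner et al., 2024), for reasons that remain debated (Doumont et al., 2025).

We ask whether the curse belongs to the problem or to the analysis. The paper makes three contributions.

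1. For every regular Gaussian prior with quadratic growth, Thompson sampling has regret $O(d\sqrt T)$, and no policy does better. The maximum effective dimension is replaced by a local one, that of the first two derivatives at a single point, which is $O(d)$.
2. The standard isotropic kernels on the sphere have quadratic growth above an explicit lengthscale. For the squared exponential kernel, the lengthscale need only exceed the radius. The upper bound extends to the ball.
3. For these kernels $D_T\asymp\Gamma_T\asymp T$ over all polynomial horizons, and GP-UCB with its standard schedule has linear regret.

To our knowledge, this is the first regret bound polynomial in $d$ for a standard global Bayesian optimisation algorithm with these kernels. No additive, sparse or low-rank structure is assumed. Section 8 compares the results with earlier work.

**Notation.** We write $\mathcal H_k$ for the reproducing kernel Hilbert space, $k_x:=k(x,\cdot)$ and $u\wedge v:=\min\{u,v\}$. Matrix norms are operator norms unless marked. Constants $c,C>0$ may change between lines. Neither they nor the constants in $\asymp$ depend on $d$ or $T$.

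## 2 Main results

Throughout, $\mathcal X$ is either the unit sphere $\mathbb S^d\subset\mathbb R^{d+1}$ or a convex body in $\mathbb R^d$ of diameter at most $\pi$. The distance $\operatorname{dist}$ and the derivatives $\nabla,\nabla^2$ are intrinsic. The process $f$ has $C^2$ paths and need not be centred.

**Assumption A (regularity).** There is $L\ge1$ such that, for all $y\in\mathcal X$ and $h\in\mathcal H_k$,
$$k(y,y)\le1,\qquad \|\nabla h(y)\|,\ \|\nabla^2h(y)\|\le L\|h\|_{\mathcal H_k},\qquad \operatorname{Cov}\big(f(y),\nabla f(y)\big)\succeq L^{-2}I,$$
where the last matrix is the covariance of the $(d+1)$-dimensional vector $(f(y),\nabla f(y))$.

Under this normalisation the gradient fluctuates on the scale $\sqrt d$, so we measure curvature on that scale. Fix $0<a\le b$ and put $\alpha:=a\sqrt d$ and $\beta:=b\sqrt d$. For an interior point $y$, which on the sphere means any point, define the convex set
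$$\mathcal G_y:=\Big\{g\in C^2:\ \tfrac\alpha2\operatorname{dist}(x,y)^2\le g(y)-g(x)\le\tfrac\beta2\operatorname{dist}(x,y)^2\ \text{ for all }x\in\mathcal X\Big\}.$$

**Assumption B (quadratic growth).** The event $G:=\{f\in\bigcup_y\mathcal G_y\}$ has probability at least $1-\delta$, where $0<\delta\le1/2$.

Functions in $\mathcal G_y$ need not be concave and may have other local maxima.

**Theorem 1.** *Under Assumptions A and B, there are $c,C>0$, depending only on $a,b,L,\rho$, such that the following hold.*

1. *For every policy and every $T\ge1$, $\ R_T\ge c\,(T\sqrt d\wedge d\sqrt T)$.*
2. *For Thompson sampling and every $T\le\delta^{-1/2}$, $\ R_T\le C\,(T\sqrt d\wedge d\sqrt T)$.*

The theorem rests on two propositions. Let $X$ be the maximiser of $f$, with ties broken by the measurable rule that Thompson sampling uses. Set $Z:=X$ on $G$ and $Z:=*$ otherwise. Let $r_t:=\mathbb E[\max f-f(x_t)]$, and let $I_t$ be the conditional mutual information between $Z$ and $(x_t,Y_t)$ given $\mathcal F_{t-1}$, averaged over histories.

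**Proposition 2.** *Under Assumptions A and B, Thompson sampling satisfies $r_t\le C\sqrt d\,(\sqrt{I_t}+\delta^{1/4})$.*

**Proposition 3.** *Under Assumptions A and B, for every policy and all $1\le T\le T'$,*
$$\sum_{T<t\le T'}I_t\le\frac d2\log\Big(C\,\frac{R_T}{T\sqrt d}\Big(1+\frac{R_{T'}}{d^{3/2}}\Big)\Big).$$

*Proof of Theorem 1.* Take $T'=T$ in Proposition 3. The sum is empty, so the argument of the logarithm is at least one. Treating the cases $R_T\le d^{3/2}$ and $R_T>d^{3/2}$ separately gives the first claim.

The oscillation $\max f-\min f$ has variance at most $4$, by the Gaussian Poincaré inequality. It is at most $\beta\pi^2/2$ with probability at least $1/2$. Hence
$$\mathbb E(\max f-\min f)^2\le Cd,\tag{1}$$
and $R_T\le CT\sqrt d$. This proves the second claim for $T\le d$.

Put $u_T:=R_T/(d\sqrt T)$ and let $d\le T\le\delta^{-1/2}$. Since $R_T\le R_{2T}$, Proposition 3 gives $\sum_{T<t\le2T}I_t\le Cd\log(e+u_{2T})$. Summing Proposition 2 over $T<t\le 2T$ and applying Cauchy–Schwarz yields
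$$\sqrt2\,u_{2T}-u_T\le C\sqrt{\log(e+u_{2T})}.$$
If $u_{2T}\ge u_T$, this bounds $u_{2T}$ by a constant $C'$. Thus $u_{2T}\le\max\{u_T,C'\}$. Start from $u_d\le C$, double repeatedly, and use the monotonicity of $R_T$ between dyadic times. ∎

We apply the theorem to centred processes with kernels of the form
$$k(x,y)=\mathbb E\exp\big(-U\|x-y\|^2/2\big),\qquad U>0,\quad\mathbb EU^{2+\varepsilon}<\infty\ \text{ for some }\varepsilon\in(0,1].\tag{2}$$
By Schoenberg's theorem, every continuous radial kernel that is valid in all dimensions is a Gaussian scale mixture. The law of $U$ stays fixed as $d$ grows.

**Theorem 4.** *Let $k$ be as in (2), with $\mathbb EU^2<\mathbb EU$. There are $c,d_0>0$ such that, for $d\ge d_0$ and $1\le T\le e^{cd}$, Thompson sampling on $\mathbb S^d$ satisfies*
$$R_T\ \asymp\ \inf_{\text{policies}}R_T\ \asymp\ T\sqrt d\wedge d\sqrt T.$$
*The upper bound also holds for Thompson sampling on the unit ball of $\mathbb R^{d+1}$. All constants depend only on $\rho$ and the law of $U$.*

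**Table 1.** The condition $\mathbb EU^2<\mathbb EU$ in terms of the lengthscale $\ell$. Here $\mathsf G_m$ is a $\mathrm{Gamma}(m,1)$ variable.

| Kernel | $U$ | Condition |
|---|---|---|
| Squared exponential | $\ell^{-2}$ | $\ell^2>1$ |
| Matérn-$\nu$, $\nu>2$ | $\nu/(\ell^2\mathsf G_\nu)$ | $\ell^2>\nu/(\nu-2)$ |
| Rational quadratic, shape $m$ | $\mathsf G_m/(m\ell^2)$ | $\ell^2>1+1/m$ |

Here $\mathbb E\max f\asymp\sqrt d$, so $O(d/\eta^2)$ evaluations reduce the average regret to an $\eta$ fraction of the maximum. Information gain does not detect this. Write $\mu_t$ and $\sigma_t$ for the posterior mean and standard deviation.

**Proposition 5.** *In the setting of Theorem 4 on $\mathbb S^d$, fix $\kappa\ge1$. For all large $d$ and all $d\le T\le d^\kappa$, the following hold with constants that may depend on $\kappa$.*

1. *$D_T\asymp\Gamma_T\asymp T$.*
2. *Let $x_t$ maximise $\mu_{t-1}+B_t\sigma_{t-1}$, where $\min_tB_t/\sqrt d\to\infty$ as $d\to\infty$. Then $R_T\asymp T\sqrt d$.*

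The second claim covers the continuous-domain GP-UCB schedule of Srinivas et al. (2010), for which $B_t^2\ge cd\log d$.

**Remark (The regime is nonlinear).** Rescaling to radius $\sqrt d$ turns Table 1 into the rule $\ell\gtrsim\sqrt d$ used in practice. The sample paths are not close to linear there. For the squared exponential kernel, maximising the linear part of $f$ asymptotically attains only the fraction $e^{-1/(2\ell^2)}$ of $\mathbb E\max f$, which is about $0.61$ near the threshold.

**Remark (Scope).** When $\mathbb EU^2>\mathbb EU$ the landscape changes: for analytic kernels, the expected number of critical points becomes exponential in $d$ (Belius et al., 2022). We prove no regret bound in that regime, and none for centred priors on the cube.

Sections 3 and 4 prove Proposition 2. Sections 5, 6 and 7 prove Proposition 3, Theorem 4 and Proposition 5.

## 3 The posterior given its maximiser

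In this section and in Lemmas 7 and 8, we fix a history and take all probabilities under the posterior. Put $\delta':=\mathbb P(G^c)$. The posterior is Gaussian, so we may write
$$f(x)=\mu(x)+\langle\omega,\psi(x)\rangle,$$
where $\omega$ is a standard Gaussian sequence, $\psi(x)\in\ell^2$, and the series converges almost surely in $C^2$. Conditioning decreases the kernel. Hence $\|\psi(x)\|\le1$, and for $u\in\ell^2$ the function $\langle u,\psi\rangle$ has $\mathcal H_k$-norm at most $\|u\|$. Since $\rho>0$, the vector $\nabla f(y)$ remains nondegenerate.

The event $\{X=y\}$ constrains $f$ at every point. We show that, under quadratic growth, only the constraints on the derivatives at $y$ matter.

Let $P_y$ be the orthogonal projection of $\ell^2$ onto the span of the $d$ first derivatives of $\psi$ at $y$. In an orthonormal frame at $y$, set
$$A_y:=\sum_{i,j=1}^dv_{ij}\otimes v_{ij},\qquad v_{ij}:=(I-P_y)\nabla^2_{ij}\psi(y),\qquad N_y:=P_y+A_y(A_y+4\beta^2I)^{-1}.$$
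The trace of $N_y$ is the *local effective dimension* at $y$. Assumption A gives $\|v_{ij}\|\le L$, so
$$\operatorname{tr}N_y\le d+\frac{L^2d^2}{4\beta^2}\le Cd.\tag{3}$$

Let $\chi\in C^2(\mathbb R)$ equal $\log$ on $[\alpha/2,2\beta]$ and be quadratic on each side of this interval. Then $1/(4\beta^2)\le-\chi''\le4/\alpha^2$. Define $\nu_y$ by conditioning $\omega$ on $\nabla f(y)=0$, reweighting by
$$\exp\operatorname{tr}\chi\big(-\nabla^2f(y)\big),$$
and normalising.

Under $\nu_y$, the component $P_y\omega$ is deterministic. The component in $\operatorname{ran}A_y$ has a density $e^{-W}$ satisfying
$$I+\frac{A_y}{4\beta^2}\preceq\nabla^2W\preceq I+\frac{4A_y}{\alpha^2},\tag{4}$$
and the remaining coordinates are independent standard Gaussians.

To check (4), recall that $H\mapsto\operatorname{tr}g(H)$ is convex on symmetric matrices whenever $g$ is convex. The second derivative of $-\operatorname{tr}\chi$ in a direction $E$ therefore lies between $\|E\|_{\rm HS}^2/(4\beta^2)$ and $4\|E\|_{\rm HS}^2/\alpha^2$. If $P_yu=0$ and $E=\nabla^2\langle u,\psi\rangle(y)$, then $\|E\|_{\rm HS}^2=\langle u,A_yu\rangle$.

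Thus Lemma 12 in the appendix applies to $\nu_y$. Put $p(y):=\nu_y(f\in\mathcal G_y)$.

**Lemma 6.** *Given $G$ and $X=y$, the law of $\omega$ is $\nu_y(\,\cdot\mid f\in\mathcal G_y)$. Moreover,*
$$\mathbb E\big[(1-p(X))\mathbf 1_G\big]\le C\delta'.$$

*Proof.* Define $\mathcal G_y^+$ like $\mathcal G_y$, with $(\alpha/2,2\beta)$ in place of $(\alpha,\beta)$. Let $G^+$ and $p^+(y)$ be the corresponding event and probability.

If $f\in\mathcal G_y^+$, then $y$ is its unique maximiser, and the eigenvalues of $-\nabla^2f(y)$ lie in $[\alpha/2,2\beta]$. The weight defining $\nu_y$ then equals $|\det\nabla^2f(y)|$. By the Kac–Rice formula (Lemma 11), there is a function $w\ge0$ such that, for all measurable $\Psi\ge0$,
$$\mathbb E\big[\Psi(X,\omega)\mathbf 1_{G^+}\big]=\int w(y)\,\mathbb E_{\nu_y}\big[\Psi(y,\omega)\mathbf 1\{f\in\mathcal G_y^+\}\big]\,dy.$$
This proves the first claim. It also shows that $X$ has density $wp$ on $G$, and that
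$$\int w\,(p^+-p)=\mathbb P(G^+\setminus G)\le\delta'.$$

Suppose that $P_yu=0$ and $\|u\|\le a/(2L)$. The function $h=\langle u,\psi\rangle$ has $\nabla h(y)=0$, so $|h(x)-h(y)|\le\frac\alpha4\operatorname{dist}(x,y)^2$. Adding $h$ therefore maps $\mathcal G_y$ into $\mathcal G_y^+$. Lemma 12(1) gives $p^+-p\ge c\,p(1-p)$, and so $\int wp(1-p)\le C\delta'$. ∎

## 4 Information ratio from local effective dimension

Let $(f',\omega',X')$ be an independent copy of $(f,\omega,X)$. Thompson sampling queries $X'$, and its conditional regret is
$$r:=\mathbb E[f(X)-f(X')]=\mathbb E\langle\omega',\psi(X')\rangle.\tag{5}$$
We compare both regret and information with
$$V:=\mathbb E\big[\langle\psi(X'),N_X\psi(X')\rangle\,\mathbf 1_G\big].$$

For the regret, the idea is to plant a maximum at $y$ in the sample $f'$, using a shift and a finite-rank contraction. Quadratic growth forces the old maximum at $X'$ to drop. On average the shift has no effect at $X'$, so the contraction must be responsible.

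**Lemma 7.** *There is $c_0>0$ such that, if $\delta'\le c_0$, then $r\le C\sqrt{dV}+C\sqrt{\delta'}$.*

*Proof.* Fix $y$ with $p:=p(y)\ge1/2$, and define
$$\Phi(g):=\max_{x\in\mathcal X}\Big\{g(x)-g(y)+\frac\alpha2\operatorname{dist}(x,y)^2\Big\}.$$
As a function of $\omega$, $\Phi(f)$ is convex, nonnegative and $2$-Lipschitz. It vanishes when $f\in\mathcal G_y$. Write $\bar\Phi:=\mathbb E_{\nu_y}\Phi(f)$. Cauchy–Schwarz and Lemma 12(1) give $\bar\Phi^2\le(1-p)(4+\bar\Phi^2)$, so
$$\bar\Phi\le\sqrt{8(1-p)}.$$

Let $m_y:=\mathbb E_{\nu_y}f$, and define the finite-rank operator
$$Q_y:=I-(I+4A_y/\alpha^2)^{-1/2}(I-P_y).$$
Since $1-(1+4z/\alpha^2)^{-1/2}\le z/(z+\alpha^2/4)$ for $z\ge0$, we have
$$0\preceq Q_y\preceq16(b/a)^2N_y.\tag{6}$$

By (4) and Lemma 12(3), the function $g:=m_y+\langle\omega'-Q_y\omega',\psi\rangle$ satisfies $\mathbb E\Phi(g)\le\bar\Phi$. Bound $\Phi(g)$ from below by taking $x=X'$. Using (5) and $\mathbb Eg(y)=m_y(y)$, we obtain
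$$r+\frac\alpha2\mathbb E\operatorname{dist}(X',y)^2-\mathbb E\big[m_y(y)-m_y(X')\big]\le\mathbb E\langle Q_y\omega',\psi(X')\rangle+\sqrt{8(1-p)}.\tag{7}$$

Let $\bar m_y:=\mathbb E[f\mid G,X=y]$. By Lemma 6, $p\,(\bar m_y(x)-m_y(x))$ is the covariance of $f(x)$ and $\mathbf 1\{f\in\mathcal G_y\}$ under $\nu_y$. Since $\operatorname{Var}_{\nu_y}f(x)\le1$, this gives $\|\bar m_y-m_y\|_\infty\le\sqrt{2(1-p)}$. We may therefore replace $m_y$ by $\bar m_y$ in (7), at a further cost of $\sqrt{8(1-p)}$.

Now put $y=X$ and integrate over the event $F:=G\cap\{p(X)\ge1/2\}$. Lemma 6 gives $\mathbb P(F^c)\le C\delta'$, and it bounds the integrated error by $C\sqrt{\delta'}$. With $r_F:=\mathbb E[(f(X)-f(X'))\mathbf 1_F]$, the result is
$$r\,\mathbb P(F)+\frac\alpha2\mathbb E\big[\operatorname{dist}(X',X)^2\mathbf 1_F\big]-r_F\le\mathbb E\big[\langle Q_X\omega',\psi(X')\rangle\mathbf 1_F\big]+C\sqrt{\delta'}.$$

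By the upper growth bound, the second term on the left is at least $(a/b)r_F$. Also $r_F\le r$, because $f(X)\ge f(X')$. The left side is thus at least $(a/b-C\delta')r$, which is at least $ar/(2b)$ if $c_0$ is small.

Finally, $\omega'$ is independent of $(X,F)$. By Cauchy–Schwarz, (3) and (6), the expectation on the right is at most
$$\big(\mathbb E[\mathbf 1_F\operatorname{tr}Q_X]\big)^{1/2}\big(\mathbb E[\mathbf 1_F\langle\psi(X'),Q_X\psi(X')\rangle]\big)^{1/2}\le C\sqrt{dV}.\qquad∎$$

**Lemma 8.** *The mutual information $\mathcal I$ between $Z$ and the next query and observation satisfies $V\le2(1+\rho)\,\mathcal I+\sqrt{3\delta'}$.*

*Proof.* Fix $x$, and put $\sigma^2:=\|\psi(x)\|^2\le1$ and $v:=\mathbb E\operatorname{Var}(f(x)\mid Z)\le\sigma^2$. The set $\mathcal G_y$ is convex. Hence Lemma 6, (4) and Lemma 12(2) give
$$\operatorname{Var}(f(x)\mid Z=y)\le\sigma^2-\langle\psi(x),N_y\psi(x)\rangle.$$
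The value $Z=*$ contributes at most $\mathbb E[(f(x)-\mu(x))^2\mathbf 1_{G^c}]\le\sqrt{3\delta'}$ to $v$. Therefore
$$\sigma^2-v\ge\mathbb E\big[\langle\psi(x),N_X\psi(x)\rangle\mathbf 1_G\big]-\sqrt{3\delta'}.$$

An observation at $x$ is Gaussian, and Gaussians maximise entropy for a given variance. Its mutual information with $Z$ is consequently at least
$$\frac12\log\frac{\sigma^2+\rho}{v+\rho}\ge\frac{\sigma^2-v}{2(1+\rho)}.$$
Average over $x=X'$, which is independent of $f$. ∎

*Proof of Proposition 2.* On histories with $\delta'\le c_0$, Lemmas 7 and 8 give $r\le C\sqrt d\,(\sqrt{\mathcal I}+\delta'^{1/4})$. Averaged over histories, $\mathcal I$ has mean $I_t$ and $\delta'$ has mean at most $\delta$, so Jensen's inequality applies. The remaining histories have probability at most $\delta/c_0$. By (1) and Cauchy–Schwarz, they contribute at most $C\sqrt{d\delta}$. ∎

## 5 Information about the maximiser

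The next argument applies to any policy. Small regret keeps the queries close to $X$, and such queries reveal little about the gradient there.

*Proof of Proposition 3.* Let $\pi_t$ be the density of $Z$ given $\mathcal F_t$, with respect to volume on $\mathcal X$ plus a unit mass at $*$. Set $J_t:=\mathbb E\log\pi_t(Z)$. The estimates below show that $J_t$ is finite. The chain rule gives $I_t=J_t-J_{t-1}$, so $J_t$ is nondecreasing.

*Upper bound on $J_{T'}$.* Let $\Sigma_t(y)$ be the posterior covariance of $\nabla f(y)$. The Gaussian conditioning formula gives
$$v^\top\Sigma_t(y)^{-1}v=\min\Big\{\|h\|_{\mathcal H_k}^2+\rho^{-1}\sum_{i\le t}h(x_i)^2:\ \nabla h(y)=v\Big\}.$$
By Assumption A, there is a linear map $E:\mathbb R^d\to\mathcal H_k$ with $\|E\|\le L$, $(Ev)(y)=0$ and $\nabla(Ev)(y)=v$. Insert $h=Ev$ and sum over an orthonormal basis. Since
$$\|E^*k_x\|=\|E^*(k_x-k_y)\|\le L^2\operatorname{dist}(x,y),$$
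we get
$$\operatorname{tr}\Sigma_t(y)^{-1}\le L^2d+\rho^{-1}L^4\sum_{i\le t}\operatorname{dist}(x_i,y)^2.$$

Lemma 11 gives $\pi_t(y)\le\beta^d\det(2\pi\Sigma_t(y))^{-1/2}$. By the arithmetic–geometric mean inequality,
$$\log\pi_t(y)\le\frac d2\log\Big(Cd+C\sum_{i\le t}\operatorname{dist}(x_i,y)^2\Big).$$
The lower growth bound gives $\mathbb E[\mathbf 1_G\sum_{i\le t}\operatorname{dist}(x_i,X)^2]\le2R_t/\alpha$. Since $\pi_t(*)\le1$ and $\mathbb P(G)\ge1/2$, Jensen's inequality yields
$$J_{T'}\le\mathbb P(G)\,\frac d2\log\big(Cd\,(1+R_{T'}/d^{3/2})\big).\tag{8}$$

*Lower bound on $J_T$.* Choose $t\le T$ with $r_t\le R_T/T$, and put $s:=2R_T/(\alpha Td)$. This is positive because $X$ has a posterior density on $G$. Moreover, $\mathbb E[\mathbf 1_G\operatorname{dist}(X,x_t)^2]\le sd$. Define
$$\tilde\pi(*):=\tfrac12,\qquad\tilde\pi(y):=\tfrac12(2\pi s)^{-d/2}\exp\big(-\operatorname{dist}(y,x_t)^2/(2s)\big).$$
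This has total mass at most one; on the sphere, use polar coordinates and $\sin\theta\le\theta$. Given $\mathcal F_{t-1}$, the query $x_t$ is independent of $Z$. Gibbs' inequality therefore gives
$$J_T\ge J_{t-1}\ge\mathbb E\log\tilde\pi(Z)\ge-\log2-\frac d2-\mathbb P(G)\,\frac d2\log(2\pi s).\tag{9}$$

Subtract (9) from (8), and absorb $\log2+d/2$ into the logarithm using $\mathbb P(G)\ge1/2$. This gives the claimed bound with an additional factor $\mathbb P(G)$. Since $J_{T'}-J_T\ge0$, the logarithm is nonnegative and that factor can be dropped. ∎

## 6 Quadratic growth for isotropic kernels

Let $k$ be as in Theorem 4, and regard $f$ as a stationary field on $\mathbb R^n$, where $n:=d+1$. On the sphere, $k(x,y)=\xi(\langle x,y\rangle)$, with
$$\xi(q):=\mathbb Ee^{-U(1-q)}=\sum_{j\ge0}\xi_jq^j,\qquad\xi_j>0.$$
The function $\xi$ is convex on $[-1,1]$. Put $\tau:=\xi'(1)=\mathbb EU$ and $\lambda:=\xi''(1)/\xi'(1)=\mathbb EU^2/\mathbb EU<1$.

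We call an event *overwhelming* if it has probability at least $1-e^{-cd}$ for all large $d$. We use the Dudley, Borell–TIS and Sudakov–Fernique inequalities (Adler and Taylor, 2007). Euclidean derivatives are denoted by $\mathrm D$.

**Lemma 9.** *There is $K$, depending only on the law of $U$, such that $\mathbb E\sup_{\|x\|\le1}f(x)^2\le K^2d$ and the following event is overwhelming for each fixed $\theta_0\in(0,1]$. For all $x,x'$ in the unit ball with $\|x-x'\|\le\theta_0$,*
$$\|\mathrm Df(x)\|+\|\mathrm D^2f(x)\|\le K\sqrt d,\qquad\|\mathrm D^2f(x)-\mathrm D^2f(x')\|\le K\sqrt d\,\theta_0^{\varepsilon/2}.$$

*Proof.* The spectral measure of $k$ is the law of $\sqrt U\,g$, where $g\sim N(0,I_n)$ is independent of $U$. For unit vectors $v,v'$ and $j\le2$, the moment condition in (2) therefore gives
$$\mathbb E|\partial_v^jf(x)|^2\le C,\qquad\mathbb E|\partial_v^jf(x)-\partial_{v'}^jf(x')|^2\le C\big(\|x-x'\|^{2\varepsilon}+\|v-v'\|^2\big).$$
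So $f$ has a $C^2$ version. Each of these processes, indexed by $(x,v)$, has metric entropy at most $Cd\log(C/\eta)$ at scale $\eta$. Dudley's inequality gives the stated bounds in expectation, and the Borell–TIS inequality completes the proof. ∎

We also need the height of the maximum. Belius et al. (2022, Theorem 1.1 with $h=0$) prove the following. Let $\tilde\xi(q)=\sum_{j=1}^M\xi_jq^j$ have positive coefficients, with $M\ge2$ and $\tilde\xi''(1)<\tilde\xi'(1)$. Then the maximum of the centred process on $\mathbb S^{n-1}$ with kernel $\tilde\xi(\langle x,y\rangle)$, divided by $\sqrt n$, tends to $\tilde\xi'(1)^{1/2}$ in probability.

Every such truncation of $\xi$ satisfies this condition, because the omitted terms of $\xi''(1)-\xi'(1)=\sum_jj(j-2)\xi_j$ are nonnegative. Concentration turns convergence in probability into convergence of means. Adding an independent centred process can only increase the expected maximum. Letting $M\to\infty$ gives
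$$\mathbb E\max_{\mathbb S^d}f\ge(1-o(1))\sqrt{n\tau}.\tag{10}$$

The next lemma shows that two separated points cannot both be this high.

**Lemma 10.** *Let $S(\theta)$ be the maximum of $f(x)+f(y)$ over $x,y\in\mathbb S^d$ with $\operatorname{dist}(x,y)=\theta$. Then*
$$\mathbb ES(\theta)\le\sqrt{n\tau}\,\big(2-(1-\sqrt\lambda)^2\theta^2/\pi^2\big).$$

*Proof.* Put $q:=\cos\theta$, and define $\vartheta\in[0,\pi/2)$ by $\cos\vartheta=\xi'(q)/\tau$. Take two admissible pairs $(x,y)$ and $(x',y')$. Bound $\xi$ from below by its tangents at $1$ and at $q$. This gives
$$\mathbb E\big(f(x)+f(y)-f(x')-f(y')\big)^2\le\tau\big(\|x-x'\|^2+\|y-y'\|^2+2\cos\vartheta\,\langle x-x',y-y'\rangle\big).$$
The right side is the increment variance of the process
$$\sqrt\tau\,\Big(\cos\tfrac\vartheta2\,\langle g_+,x+y\rangle+\sin\tfrac\vartheta2\,\langle g_-,x-y\rangle\Big),$$
where $g_\pm$ are independent standard Gaussian vectors. We have $\|x+y\|=2\cos\frac\theta2$ and $\|x-y\|=2\sin\frac\theta2$. Hence Sudakov–Fernique gives
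$$\mathbb ES(\theta)\le2\sqrt{n\tau}\,\Big(\cos\tfrac\vartheta2\cos\tfrac\theta2+\sin\tfrac\vartheta2\sin\tfrac\theta2\Big)\le\sqrt{n\tau}\,\Big(2-\big(\sin\tfrac\theta2-\sin\tfrac\vartheta2\big)^2\Big).$$

Since $1-e^{-z}\le z$, we have $1-\cos\vartheta\le\lambda(1-\cos\theta)$. Equivalently, $\sin\frac\vartheta2\le\sqrt\lambda\sin\frac\theta2$. Finish with $\sin\frac\theta2\ge\theta/\pi$. ∎

*Proof of Theorem 4.* The covariance of $(f(y),\nabla f(y))$ is $\operatorname{diag}(1,\tau I)$. A function $h$ in the unit ball of $\mathcal H_k$ has $\|\mathrm Dh\|^2\le\tau$ and $\|\mathrm D^2h\|^2\le3\,\mathbb EU^2$. Along a unit-speed great circle $z$,
$$(h\circ z)''=\mathrm D^2h(z)[z',z']-\langle\mathrm Dh(z),z\rangle.\tag{11}$$
So Assumption A holds.

To verify Assumption B, set $c_1:=\sqrt\tau(1-\sqrt\lambda)^2/(2\pi^2)$. Choose $\theta_0\in(0,1]$ with $5K\theta_0^{\varepsilon/2}\le c_1/2$. For a unit-speed great circle $z$ with $z(0)=X$, put $\varphi(\theta):=f(X)-f(z(\theta))$. Then
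$$\varphi(\theta)\ge2\max f-S(\theta).$$
On the event of Lemma 9, $S$ is $K\sqrt d$-Lipschitz. Apply Borell–TIS to $\max f$ and to $S$ on a sufficiently fine fixed grid of angles. By (10) and Lemma 10, it is overwhelming that, for every such circle,
$$\varphi(\theta)\ge c_1\sqrt d\,\theta^2\qquad\text{for all }\theta\in[\theta_0,\pi].$$

By (11) and Lemma 9, $|\varphi''|\le K\sqrt d$ everywhere, and $|\varphi''(\theta)-\varphi''(0)|\le c_1\sqrt d/2$ on $[0,\theta_0]$. Also $\varphi(0)=\varphi'(0)=0$. Thus $\varphi(\theta)/\theta^2$ varies by at most $c_1\sqrt d/2$ on $(0,\theta_0]$, and
$$\tfrac12c_1\sqrt d\,\theta^2\le\varphi(\theta)\le\tfrac12K\sqrt d\,\theta^2\qquad\text{for all }\theta\in[0,\pi].$$
Assumption B holds with $a=c_1$, $b=K$ and $\delta=e^{-cd}$. Theorem 1 now proves the claim for the sphere.

For the ball, we first show that it is overwhelming that no maximiser is interior. On the event of Lemma 9, an interior maximiser $x$ would satisfy
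$$f((1-\eta)x)\ge\max_{\mathbb S^d}f-K\sqrt d\,\eta^2/2.$$
By Sudakov–Fernique, the expected maximum over the ball of radius $1-\eta$ is at most $(1-\eta)\sqrt{n\tau}$. For a small fixed $\eta$, this bound, (10) and Borell–TIS exclude the displayed inequality on an overwhelming event.

Now run Thompson sampling on the sphere, drawing each posterior sample on the whole ball. Unconditionally, each sample has the prior law. Outside an event of probability $(T+1)e^{-c'd}$, the function $f$ and all $T$ samples have unique maximisers over the ball, lying on the sphere. The runs on the sphere and on the ball then coincide and have the same regret. By Lemma 9 and Cauchy–Schwarz, the exceptional event adds at most $CT\sqrt d\,(Te^{-c'd})^{1/2}$. This is at most $C\sqrt d$ when $T\le e^{c'd/3}$. ∎

**Remark (Concave prior means).** Theorem 1 also applies to every kernel (2), with any lengthscale, on the unit ball of $\mathbb R^d$ with prior mean $-K\sqrt d\,\|x\|^2$. By Lemma 9, it is overwhelming that the maximiser is interior and that $K\sqrt d\,I\preceq-\mathrm D^2f\preceq3K\sqrt d\,I$.

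## 7 Lower bounds for information gain and GP-UCB

*Proof of Proposition 5.* For large $d$, a union bound over independent uniform points gives $z_1,\dots,z_{2T}\in\mathbb S^d$ with $|\langle z_i,z_{i'}\rangle|\le d^{-1/3}$ for $i\ne i'$. Fix an integer $j>3\kappa$. By diagonal dominance, their Gram matrix satisfies
$$\mathbf K\succeq\xi_j\big[\langle z_i,z_{i'}\rangle^j\big]_{i,i'}\succeq\tfrac12\xi_jI.$$
Thus $cT\le D_T\le\Gamma_T\le T\log(1+1/\rho)$, which proves the first claim.

Any $t\le T$ observations reduce $\mathbf K$ by a matrix of rank at most $T$. The posterior Gram matrix therefore keeps at least $T$ eigenvalues of size at least $\xi_j/2$. Taking its trace gives $\max\sigma_t\ge s:=\sqrt{\xi_j}/2$.

We have $\|\mu_t\|_\infty\le\mathbb E[\|f\|_\infty\mid\mathcal F_t]$. By Lemma 9 and Doob's inequality, $\sup_t\|\mu_t\|_\infty\le C\sqrt d$ with probability at least $3/4$. On this event and for large $d$, every query of GP-UCB satisfies
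$$\sigma_{t-1}(x_t)\ge s-2C\sqrt d/B_t\ge s/2.$$

After $m$ queries in a cap of radius $\theta$, the posterior standard deviation is at most $2\theta\sqrt\tau+\sqrt{\rho/m}$ throughout the cap. This follows by comparison with the average of those observations. Choose constants $\theta$ and $m$ making this smaller than $s/2$. Then no such cap receives more than $m$ queries.

Apply this to the cap centred at $X$. On $G$, every query outside it costs at least $\alpha\theta^2/2$. Hence $R_T\ge c(T-m)\sqrt d$ for large $d$. The matching upper bound follows from (1). ∎

## 8 Related work

**Bounds through information gain.** The standard Bayesian bounds for GP-UCB and Thompson sampling on continuous domains have order $\sqrt{dT\,\Gamma_T\log(dT)}$ (Srinivas et al., 2010; Russo and Van Roy, 2014; Kandasamy et al., 2018). The rates of Janz et al. (2026) leave no room to improve them through $\Gamma_T$ in fixed dimension. For worst-case functions in an RKHS ball, Ma and Scarlett (2026) show that $\sqrt{T\Gamma_T}$ is necessary up to a logarithm. Table 2 shows how different the Bayesian problem is in high dimension.

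**Table 2.** The setting of Theorem 4, with $d\le T\le d^\kappa$. Every policy has regret $O(T\sqrt d)$.

| Quantity | Order |
|---|---|
| Information-gain bound | $T\sqrt{d\log d}$ |
| Regret of GP-UCB, standard schedule | $T\sqrt d$ |
| Regret of Thompson sampling | $d\sqrt T$ |
| Optimal regret | $d\sqrt T$ |

**Localisation in fixed dimension.** The closest regret analyses are those of Scarlett (2018), Iwazaki (2025), Takeno and Iwazaki (2026) and Zheng (2026). They use the behaviour of sample paths near the maximiser to obtain regret $\sqrt T$ up to logarithmic factors. The idea of exploiting quadratic growth comes from this line of work. Those results treat $d$ as a constant and give no guarantee at horizons polynomial in $d$. They do cover arbitrary lengthscales and horizons, which Theorem 4 does not.

**Linear, convex and local methods.** The rate $d\sqrt T$ is the Bayes risk of linear bandits on the sphere (Rusmevichientong and Tsitsiklis, 2010). Our lower bound adapts the tension between regret and tangential information used there. The information-ratio method is due to Russo and Van Roy (2016). For general priors, even convexity does not protect Thompson sampling from the curse of dimensionality (Bakhtiari et al., 2025); our proof uses Gaussianity through Lemma 6. Wu et al. (2023) prove polynomial rates to stationary points for a gradient-based form of Bayesian optimisation. Thompson sampling on regions scaled to the lengthscale is the basis of the method of Eriksson et al. (2019).

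**Random landscapes.** The condition $\xi''(1)<\xi'(1)$ is the topological trivialisation threshold for spherical spin glasses (Fyodorov, 2015; Belius et al., 2022). Huang and Sellke (2023) prove a stronger form of trivialisation and deduce fast mixing of Langevin dynamics. Such landscapes were thus known to be benign for gradient methods. Section 6 supplies the quantitative form needed here, including for kernels of finite smoothness. Describing a field near a local maximum by a determinant-weighted law goes back to Lindgren (1972). The new steps are Lemma 6, which transfers this description to the global maximum of any posterior, and Lemma 7, which converts it into a regret bound.

## Appendix A Probabilistic tools

### A.1 The Kac–Rice formula

The formula is classical (Azaïs and Wschebor, 2009, Chapter 6). We include the short argument that covers measurable weights.

**Lemma 11.** *Let $f=\mu+\langle\omega,\psi\rangle$ have $C^2$ paths, and let each $\nabla f(y)$ be nondegenerate with density $\phi_y$. Let $\Psi(y,\omega)\ge0$ be measurable and vanish unless $y$ is interior and $\nabla^2f(y)$ is invertible. Then*
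$$\mathbb E\sum_{y:\nabla f(y)=0}\Psi(y,\omega)=\int\phi_y(0)\,\mathbb E\big[\,|\det\nabla^2f(y)|\,\Psi(y,\omega)\ \big|\ \nabla f(y)=0\big]\,dy.$$

*Proof.* It suffices to work in a small patch. There we can choose $d$ orthonormal coordinates $\omega_0$ of $\omega$ such that
$$\nabla f(y)=v(y)+M(y)\omega_0,$$
with $M(y)$ deterministic and invertible and $v$ depending only on the other coordinates.

Fix those other coordinates. Then $y$ is critical exactly when $\omega_0=z(y):=-M(y)^{-1}v(y)$. The Jacobian of $z$ has absolute determinant $|\det\nabla^2f(y)|/|\det M(y)|$, evaluated at $\omega_0=z(y)$. Apply the area formula to the Gaussian integral over $\omega_0$.

The standard Gaussian density at $z(y)$, divided by $|\det M(y)|$, is the conditional density of $\nabla f(y)$ at zero. Averaging over the other coordinates and applying Bayes' formula gives the claim. ∎

### A.2 Log-concave measures

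Lipschitz constants below refer to shifts in $\ell^2$. The first two parts are standard. The third is the reverse counterpart of an inequality of Hargé (2004), and we prove it by the stochastic localisation of Eldan (2013).

**Lemma 12.** *Let $\nu$ be the product of a probability density $e^{-W}$ on $\mathbb R^m$ and a standard Gaussian measure on the remaining coordinates. Suppose that $W\in C^2$ and $I\preceq\Lambda_0\preceq\nabla^2W\preceq\Lambda_1$ for fixed matrices $\Lambda_0,\Lambda_1$. Extend these matrices by the identity on the remaining coordinates.*

1. *A $1$-Lipschitz function has variance at most $1$. If $E'$ contains all shifts of $E$ of norm at most $\eta$, then $\nu(E')-\nu(E)\ge c_\eta\,\nu(E)(1-\nu(E))$, where $c_\eta>0$ depends only on $\eta>0$.*
2. *If $E$ is convex and $\nu(E)>0$, then $\operatorname{Var}_{\nu(\cdot\mid E)}\langle\omega,v\rangle\le\langle v,\Lambda_0^{-1}v\rangle$ for all $v\in\ell^2$.*
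3. *If $\Phi$ is convex and Lipschitz and $g$ is standard Gaussian, then $\mathbb E_\nu\Phi(\omega)\ge\mathbb E\Phi(\mathbb E_\nu\omega+\Lambda_1^{-1/2}g)$.*

*Proof.* (1) By Caffarelli (2000), $\nu$ is a $1$-Lipschitz image of the standard Gaussian measure. It therefore inherits the Gaussian variance bound and the isoperimetric inequality of Borell (1975),
$$\nu(E')\ge\mathsf N\big(\mathsf N^{-1}(\nu(E))+\eta\big),$$
where $\mathsf N$ is the normal distribution function. Since $\mathsf N'\ge c\,\mathsf N(1-\mathsf N)$, the log-odds of $E'$ exceed those of $E$ by at least $c\eta$. The claim follows with $c_\eta=1-e^{-c\eta}$.

(2) The conditioned measure has a log-concave density with respect to $N(0,\Lambda_0^{-1})$. The claim is the variance inequality of Brascamp and Lieb (1976).

(3) Condition on the Gaussian coordinates and make a linear change of variables. We may then assume that $\omega\in\mathbb R^m$ and $\nabla^2W\preceq I$.

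Observe the process $s\omega+B_s$, where $B$ is an independent Brownian motion. Let $M_s$ and $\Sigma_s$ be the posterior mean and covariance of $\omega$ at time $s$. The filtering equation is $dM_s=\Sigma_s\,d\tilde B_s$, for a Brownian motion $\tilde B$. The posterior potential has Hessian at most $(1+s)I$, so the Cramér–Rao inequality gives $\Sigma_s\succeq(1+s)^{-1}I$.

The function $u(s,x):=\mathbb E\Phi(x+(1+s)^{-1/2}g)$ is smooth, and it is convex and Lipschitz in $x$. It solves $\partial_su=-\frac12(1+s)^{-2}\Delta u$. By Itô's formula, the drift of $u(s,M_s)$ is
$$\tfrac12\operatorname{tr}\big(\nabla^2u\,(\Sigma_s^2-(1+s)^{-2}I)\big)\ge0.$$
Hence $\mathbb Eu(s,M_s)\ge u(0,\mathbb E_\nu\omega)$. As $s\to\infty$, we have $M_s\to\omega$ in $L^2$ and $u(s,\cdot)\to\Phi$ uniformly, which proves the claim. ∎
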